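# ERROR RATES OF LENTH'S METHOD IN ORTHOGONAL SATURATED DESIGNS

Claude

*Autonomous unpublished manuscript*

Lenth's method is calibrated at the configuration in which every effect is zero. Whether it then controls error rates at all other configurations has been an open question. We show that the answer differs for tests and for intervals. When the number $k$ of effects is large, the individual and simultaneous tests control their error rates exactly, in the strong sense, at all levels from $1/4$ down to one exponentially small in $k$. This range has the right order, because at smaller exponential levels both tests fail by an exponential factor. The confidence interval undercovers at every fixed level $\alpha\le1/4$ when $k$ is large, and already at the 95% level for 8, 16 and 32 runs. For every $k$ we also determine the worst-case lower tail of the pseudo standard error, and derive critical values that are valid at all configurations.

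**1. Introduction.** Consider an orthogonal saturated design with $k+1$ runs, $k\ge3$, under the normal linear model. After rescaling, the least squares estimators of the effects satisfy

$$\hat\beta_i\sim N(\beta_i,\sigma^2)\quad\text{independently},\qquad i=1,\dots,k, \tag{1}$$

and there is no independent estimator of $\sigma$. All procedures below are scale equivariant, so we compute with $\sigma=1$.

Let $X_i=|\hat\beta_i|$, with order statistics $X_{(1)}\le\dots\le X_{(k)}$. Write $Q_d=(X_{(\lceil d/2\rceil)}+X_{(\lfloor d/2\rfloor+1)})/2$ for the median of the $d$ smallest values. With $\gamma=3.75$, put

$$M=Q_k,\qquad D=\#\{i:X_i<\gamma M\},\qquad T=Q_D. \tag{2}$$

The *pseudo standard error* of Lenth [6] is $1.5T$. His method declares effect $i$ active when $X_i>cT$, and reports the interval $\hat\beta_i\pm cT$.

Lenth took $c$ from a $t$ approximation. Loughin [7] and Ye and Hamada [15] replaced it by quantiles at $\beta=0$, and this calibration has become standard. For a set $I$ of $m\ge1$ indices let $W_I=\max_{i\in I}X_i$, and define

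$$c_m(\alpha)=\text{the upper $\alpha$ point of $W_I/T$ at }\beta=0. \tag{3}$$

The individual test and interval use $c_1(\alpha)$, and the simultaneous test uses $c_k(\alpha)$. The law of $W_I/T$ has no atoms above 1.

This calibration gives control in the strong sense [3] only if $\beta=0$ is least favorable. Many methods have followed Daniel's half-normal plot [1]; see the review [2]. Strong control was proved by Voss [8, 9] for nonadaptive methods, and by Wang and Voss [12, 13] and Voss and Wang [11] for specially constructed adaptive ones. Those proofs need a scale estimator that is nondecreasing in each $X_i$. Lenth's estimator is not: $T=3$ at $(1,2,3,4,5)$, but $T=2.5$ at $(1,2,3,4,12)$. Voss and Wang [10] use his method to illustrate the basic difficulty of the subject. Wu and Wang [14], who proved strong control for two step-up procedures, record the level of Lenth's interval as an open question. We know of no later solution.

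We obtain the following results, none of which assumes effect sparsity.

(a) For every $k$ and $t$, the supremum of $P_\beta(T<t)$ is reached at a configuration in which each effect is zero or infinite (Theorem 1). This leads to valid critical values for every design size (Corollary 1).

(b) For large $k$ and $e^{-\rho k}\le\alpha\le1/4$, the null is exactly least favorable for Lenth's tests (Theorem 2).

(c) For fixed $\alpha\le1/4$ and large $k$, Lenth's interval does not have level $1-\alpha$ (Theorem 3). The same holds for the usual 95% intervals with 8, 16 and 32 runs.

(d) For large $k$ and $\alpha\le e^{-\rho'k}$, the tests have size at least $1.02^k\alpha$ (Theorem 4). At small levels the individual test already fails for 64 runs.

Here $\rho$ and $\rho'$ are positive absolute constants. Section 2 proves the probability inequality behind (a). Section 3 establishes (b), and Section 4 gives (c), (d) and the examples. Section 5 describes what remains unsettled.

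**2. A probability inequality for the pseudo standard error.** Put $l=\lceil k/2\rceil$ and $h=\lfloor k/2\rfloor+1$, so that $M=(X_{(l)}+X_{(h)})/2$ and $D\ge h$. We allow coordinates equal to $+\infty$. If fewer than $h$ coordinates are finite, we set $D=h$. In all cases,

$$D\le d\iff X_{(d+1)}\ge\gamma M,\qquad h\le d<k. \tag{4}$$

Let $\nu$ be the half-normal law, with density $f$, distribution function $F$ and tail $\bar F=1-F$. For $0<b\le\infty$, let $\nu_b$ be $\nu$ conditioned on $(0,b)$.

For $h\le n\le k$, let $P^{(n)}$ be the law under which $X_1,\dots,X_n$ are i.i.d. $\nu$ and the other coordinates are infinite. It describes the limit in which $n$ effects are zero and the others tend to infinity. In particular $P^{(k)}=P_0$.

DEFINITION 1. Let $\lambda$ be $\nu$ conditioned on an interval $(s,b)$. A law $\mu$ on $(s,\infty]$ *dominates* $\lambda$ if its restriction to $(s,b)$ has a nondecreasing density with respect to $\lambda$.

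In that case $\mu$ conditioned on $(s,y)$, when defined, is stochastically larger than $\lambda$ conditioned on $(s,y)$. Under (1), the law of $X_i$ has density $e^{-\beta_i^2/2}\cosh(\beta_ix)$ with respect to $\nu$, so it dominates every $\nu_b$.

Let $H_n(x,b,t)$ be the probability of $\{T<t\}$ when $X_1=x$, the variables $X_2,\dots,X_n$ are i.i.d. $\nu_b$, and the rest are infinite.

THEOREM 1. *Let $k\ge3$ and $t>0$.*

(i) *We have*
$$\sup_\beta P_\beta(T<t)=\max_{h\le n\le k}P^{(n)}(T<t).$$

(ii) *Let $X_1=x$ be constant, with $0\le x\le\gamma t$ or $x=b<\infty$. Let $X_2,\dots,X_k$ be independent with continuous laws dominating $\nu_b$. Suppose that $X_2,\dots,X_m$ have law $\nu_b$, for some $m\ge1$. Then*
$$P(T<t)\le\max_{m\vee h\le n\le k}H_n(x,b,t).$$

COROLLARY 1. *Let $k\ge3$ and $c>0$. If exactly $m\ge1$ effects are zero, the probability that at least one of them is declared active is at most*

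$$\bar\alpha_m(c)=\int_0^\infty\max_{m\vee h\le n\le k}H_n(x,x,x/c)\,dF^m(x). \tag{5}$$

*If $\beta_1=0$ and $c\le\gamma$, then*

$$P_\beta(X_1>cT)\le\int_0^\infty\max_{h\le n\le k}H_n(x,\infty,x/c)\,dF(x). \tag{6}$$

*For every $\beta$ and $c$,*

$$P_\beta(|\hat\beta_1-\beta_1|>cT)\le\int_0^\infty\max_{h\le n\le k}H_n(0,\infty,x/c)\,dF(x). \tag{7}$$

These bounds contain no unknown parameter, and (5) and (7) tend to zero as $c\to\infty$. Choosing $c$ with $\max_m\bar\alpha_m(c)\le\alpha$ gives a simultaneous test with strong control. Choosing $c$ so that (7) is at most $\alpha$ gives a valid interval.

The proofs use two lemmas. The first isolates the monotonicity that $T$ does have.

LEMMA 1. (i) *If $T<t$, and some coordinates lying in $(0,\gamma t)$ are lowered, then still $T<t$.*

(ii) *If all coordinates are positive and finite, replacing one of them by zero does not increase $T$.*

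PROOF. Use primes for the new values. In (i), if $M'<t$ then $T'\le M'<t$. Otherwise $\gamma M\ge\gamma M'\ge\gamma t$, so the lowered coordinates are counted in both $D$ and $D'$. The other coordinates are unchanged and face a threshold that has not risen. Hence $D'\le D$ and $T'=Q'_{D'}\le Q_D<t$.

For (ii), let $R$ be the collection of the other coordinates that lie below $\gamma M$. Since $M'\le M$, the value $T'$ is the median of an initial segment of $\{0\}\cup R$. It is therefore at most the median of $\{0\}\cup R$. That median exceeds neither the median of $R$ nor that of $\{x\}\cup R$, for any $x>0$. □

The second lemma adapts the conditioning argument of Wu and Wang [14, Theorem 1]. The scaling comparison in its proof goes back to Langsrud and Næs [5].

LEMMA 2. *Let $\lambda$ be $\nu$ conditioned on $(s,b)$, where $0\le s<b\le\infty$. Let the sample $U$ consist of i.i.d. variables with law $\lambda$, possibly together with one constant $b<\infty$. Form the sample $V$ by adding independent variables with continuous laws dominating $\lambda$. Let $j$ be at most the size of $U$, and let $\psi$ be an affine function with nonnegative coefficients and constant term. Then*

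$$P\{V_{(j)}\ge\psi(V_{(1)},\dots,V_{(j-1)})\}\le P\{U_{(j)}\ge\psi(U_{(1)},\dots,U_{(j-1)})\}.$$

PROOF. For $y>s$, let $Y^y$ have law $\lambda$ conditioned on $(s,y)$. Let $g(y)$ be the probability that $\psi\le y$ at the order statistics of $j-1$ independent copies of $Y^y$.

Let $G$ be the distribution function of $\lambda$. The logarithm of a variable with law $\lambda$ has a log-concave density, proportional to $\exp(z-e^{2z}/2)$ on an interval. So $G(e^z)$ is log-concave, and $G(uy)/G(y)$ is nondecreasing in $y$ for $0<u<1$. For $a\ge1$ we may therefore couple the copies so that $Y^{ay}\le aY^y$. Since $\psi$ is nondecreasing and $\psi(av)\le a\psi(v)$, the function $g$ is nondecreasing.

Condition on $V_{(j)}=y$ and on which variables are smaller. These $j-1$ variables are independent, and each is stochastically larger than $Y^y$. This includes the constant $b$, if it is among them. The left-hand side is thus at most $Eg(V_{(j)})\le Eg(U_{(j)})$. In the sample $U$ the constant is never among the $j-1$ smaller values, so $Eg(U_{(j)})$ equals the right-hand side. □

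PROOF OF THEOREM 1. We prove (ii) first. Put $s=\gamma t$.

*Step 1: splitting at $s$.* For $i\ge2$, let $\mu_i$ be the law of $X_i$, and put $w_i=\mu_i(0,s)/\nu_b(0,s)$. By domination, the restriction of $\mu_i-w_i\nu_b$ to $(s,\infty]$ is nonnegative. Its mass is $1-w_i$, so we write it as $(1-w_i)\mu_i'$. When $s<b$, the law $\mu_i'$ dominates $\nu$ conditioned on $(s,b)$.

On $(0,s)$, the measures $\mu_i$ and $w_i\nu_b$ have equal mass, and the first is stochastically larger. By lowering $X_i$ when it falls in $(0,s)$, we can therefore give it the law

$$w_i\nu_b+(1-w_i)\mu_i'. \tag{8}$$

By Lemma 1(i), this does not decrease $P(T<t)$. Condition on the component of (8) chosen by each coordinate, and call the coordinates drawn from the $\mu_i'$ *extra*. None of $X_1,\dots,X_m$ is extra.

*Step 2: sending the extra coordinates to infinity.* We claim that this does not decrease $P(T<t)$ either. Condition on which coordinates are at most $s$, and on their values. The inequality $Q_d<t$ can involve only coordinates below $2t<s$. Hence $d^*=\#\{d\le k:Q_d<t\}$ is now fixed, and it does not depend on the extra coordinates.

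If $d^*<h$, the event $\{T<t\}$ is impossible. If $d^*=k$, it is certain. Otherwise, by (4), it is the event $\{X_{(d^*+1)}\ge\gamma M\}$, and there are three cases.

- At least $d^*+1$ coordinates are at most $s$. Then the change does not affect the event.
- At most $d^*$ coordinates are not extra. Then the event is certain after the change.
- Neither holds. Then $s<b$, and we apply Lemma 2 to the coordinates above $s$, with $U$ consisting of those that are not extra. The function $\gamma M$ has the required form because it involves only ranks at most $h\le d^*$.

This proves the claim. After the change, the probability is $H_n(x,b,t)$ for some $n\ge m$. When at most $h$ coordinates are finite, $T=Q_h$ is monotone, so $H_n\le H_h$ for $n<h$. This proves (ii).

The same argument, with $b=\infty$ and no constant coordinate, gives the upper bound in (i). Letting $k-n$ effects tend to infinity gives the lower bound. □

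PROOF OF COROLLARY 1. For (5), condition on the index and the value $x$ of the largest $X_i$ among the zero effects. The other zero effects are then i.i.d. $\nu_x$, so Theorem 1(ii) applies with $b=x$ and $t=x/c$. For (6), condition on $X_1=x$ and note that $x\le\gamma x/c$. For (7), first replace $X_1$ by zero in $T$, using Lemma 1(ii). Then condition on $|\hat\beta_1-\beta_1|=x$. □

**3. Strong control for the tests.** The next theorem is an exact inequality, with no asymptotic error term.

THEOREM 2. *There are constants $\rho>0$ and $k_0$ with the following property. Let $k\ge k_0$ and $e^{-\rho k}\le\alpha\le1/4$. For every nonempty set $I$, and every $\beta$ with $\beta_i=0$ for all $i\in I$,*

$$P_\beta\{W_I>c_{|I|}(\alpha)T\}\le\alpha, \tag{9}$$

*with equality if and only if $\beta=0$.*

COROLLARY 2. *For these $k$ and $\alpha$, Lenth's individual test has size $\alpha$, and his simultaneous test controls the experimentwise error rate at $\alpha$ in the strong sense. So does the step-down test that compares $X_{(j)}/T$ with $c_j(\alpha)$ for $j=k,k-1,\dots$ and stops at the first nonrejection.*

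PROOF. The first claim is (9) with $|I|=1$. For the others, let $I$ be the set of zero effects. The rank of $W_I$ is at least $|I|$, and $c_j(\alpha)$ is nondecreasing in $j$. Any false rejection therefore implies the event in (9). □

The proof of Theorem 2 studies what happens when an infinite coordinate is replaced by a null one. At a fixed threshold $\gamma M$, the new value is about equally likely to raise or to lower $T$, and these two contributions cancel to first order. But the new value may also lower the threshold past another coordinate. That lowers $T$, and it decides the comparison.

Define

$$x_0=F^{-1}(1/2)\approx0.6745,\qquad t_0=F^{-1}\{F(\gamma x_0)/2\}\approx0.6655. \tag{10}$$

Call a quantity *negligible* if it is at most $Ce^{-\kappa k}$. The constants $C,\kappa>0$ may depend on small constants fixed in the argument, but not on $k$, $\alpha$, $I$ or the laws of the coordinates. We write $e_k$ for a negligible term that may change from line to line. Throughout, $k$ is large.

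LEMMA 3. *Let the $X_i$ be independent with laws dominating $\nu$.*

(i) *For each $\delta>0$, $P(T<t_0-\delta)$ is negligible.*

(ii) *For each $\eta>0$ there is $\delta>0$ such that $P(T<t_0+\delta)$ is negligible whenever at least $\eta k$ of the laws are carried by $(2,\infty]$.*

(iii) *For each $\delta>0$, $P_0(|T-t_0|>\delta)$ is negligible, even if $X_1$ is changed arbitrarily.*

PROOF. Take $t,u>0$ with $\theta=F(t)/F(\gamma u)<1/2$. Let $A$ and $A'$ count the coordinates below $t$ and below $\gamma u$. Domination gives $E(A-\theta A')\le0$. On $\{T<t,\ M\ge u\}$ we have $A\ge D/2$, $A'\le D$ and $D\ge k/2$. Hence $A-\theta A'\ge(1/2-\theta)k/2$, and Hoeffding's inequality [4] yields

$$P(T<t,\ M\ge u)\le\exp\{-(1/2-\theta)^2k/2\}.$$

For (i), take $t=t_0-\delta$ and $u<x_0$ close to $x_0$. For (ii), take $u\in(x_0,1)$ with $(1-\eta)F(u)<1/2$, and then $t=t_0+\delta$ with $\delta$ small. In both cases $\theta<1/2$, and $P(M<u)$ is negligible by the same inequality.

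For (iii), Hoeffding's inequality shows in turn that $M$ is close to $x_0$, that $D/k$ is close to $F(\gamma x_0)=2F(t_0)$, and that $T$ is close to $t_0$. Changing $X_1$ alters the count below any fixed point by at most one. □

From now on let $I=\{1,\dots,m\}$, $\alpha\le1/4$ and $c=c_m(\alpha)$. By Lemma 3(iii), $P_0(X_1>5T/3)\to\bar F(5t_0/3)>0.26$, so $c>5/3$. For $0<\delta\le0.001$ put

$$\tau=W_I/c,\qquad d^*=\#\{d\le k:Q_d<\tau\},\qquad S=d^*-D,$$

$$\mathcal R=\{|\tau-t_0|\le\delta\},\qquad q_n(j)=P^{(n)}(S=j,\ \mathcal R).$$

The rejection event is $\mathcal E=\{T<\tau\}=\{S\ge0\}$. On $\mathcal R$ we have $W_I>1$.

LEMMA 4. *There are $a>0$, $\eta\in(0,1/6)$ and $\delta_0\in(0,0.001]$ such that, for each fixed $\delta\le\delta_0$, the following hold uniformly in $j$ and in $\max\{m,(1-\eta)k\}\le n\le k$:*

$$q_n(j\pm1)\ge q_n(j)/2-e_k, \tag{11}$$

$$P^{(n+1)}(\mathcal E\cap\mathcal R)-P^{(n)}(\mathcal E\cap\mathcal R)\ge a\,q_n(0)-e_k\qquad(n<k). \tag{12}$$

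PROOF. Work under $P^{(n)}$. Let $\varepsilon\le0.001$ be a constant to be chosen. Take $\eta<1/6$ so small that $(1-\eta)F(x_0+\varepsilon)>1/2$.

*Step 1: conditioning.* Let $L=\{m+1,\dots,n\}$ if $m\le k/2$, and $L=\{1,\dots,n\}$ otherwise. Then $|L|\ge k/3$. Call a coordinate *low* if it lies in $(0.67,X_{(l)})$. Call it *high* if its index is in $L$ and it lies in $(1\vee X_{(h)},3)$.

Let $\mathcal F$ record which coordinates are low, which are high, and the values of all the others. It determines $X_{(l)}$, $X_{(h)}$ and $M$. Given $\mathcal F$, the low and high coordinates are independent, with law $\nu$ conditioned on their respective intervals.

Let $\mathcal T\in\mathcal F$ be the event on which all of the following hold:

- $X_{(l)}$ and $X_{(h)}$ are within $\varepsilon$ of $x_0$;
- each of $(t_0-2\delta,t_0-\delta)$ and $(t_0+\delta,t_0+2\delta)$ contains a coordinate;
- the number $N$ of high coordinates is at least $k/20$;
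- $W_I>3$, in the case $m>k/2$.

The complement of $\mathcal T$ has negligible probability; for the third condition, note that $\nu(1,3)>0.3$. By the choice of $L$, the event $\mathcal T\cap\mathcal R$ belongs to $\mathcal F$, and $\tau$ is $\mathcal F$-measurable on it. We work on this event, conditionally on $\mathcal F$.

Let $A$ count the coordinates below $\tau$. Then $t_0-2\delta<X_{(A)}<X_{(A+1)}<0.67$ and $A\le l-2$, and

$$d^*=2A-1+\mathbf 1\{X_{(A)}+X_{(A+1)}<2\tau\}. \tag{13}$$

Thus $d^*$ is fixed, and $S=S_0+K$, where $S_0$ is fixed and $K$ counts the high coordinates above $\gamma M$. The variable $K$ is binomial with $N$ trials and success probability $\pi=\nu(\gamma M,3)/\nu(1,3)\in[0.02,0.04]$.

Call $i$ *central* if $|i-N\pi|\le\varepsilon'N$. By the formula for ratios of successive binomial probabilities, we can choose $\varepsilon'<0.1$, depending only on $\varepsilon$, so that

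$$P(K=i'\mid\mathcal F)\ge(1-\varepsilon)P(K=i\mid\mathcal F)\qquad\text{for central $i$ and }|i'-i|\le2. \tag{14}$$

Noncentral values have negligible probability. Taking expectations proves (11).

*Step 2: an event that moves the threshold.* Let $\mathcal G$ be the event that no low coordinate is within $2/k$ of $X_{(l)}$, and that some high coordinate lies in $[\gamma(M-1/k),\gamma M)$.

The low interval has length at least $0.003$. So the first requirement has conditional probability at least $(1-C_1/k)^k$, with $C_1$ absolute. Given also a value of $K\le N/2$, at least $k/40$ high coordinates are i.i.d. on $(1,\gamma M)$, with density bounded below. So the second requirement, which is independent of the first, has probability at least $1-(1-C_2/k)^{k/40}$, with $C_2>0$ absolute. Hence there is $a_0>0$, not depending on $\varepsilon$, $\eta$ or $\delta$, such that

$$P(\mathcal G\mid\mathcal F,K)\ge a_0\qquad\text{when }K\le N/2. \tag{15}$$

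*Step 3: adding a null coordinate.* Replace $X_{n+1}=\infty$ by an independent $V$ with law $\nu$. This leaves $\tau$ unchanged. Let $S'$ be the new value of $S$.

The count $d^*$ cannot fall and $M$ cannot rise, so always $S'\ge S-1$. If $V\ge\gamma M$, then $S'=S$.

If $V<t_0-2\delta$, then $A$ rises by one while the two neighbors of $\tau$ stay the same. By (13), $d^*$ rises by two, so $S'\ge S+1$. In this case $M$ falls by at least $(X_{(l)}-X_{(l-1)})/2$. On $\mathcal G$ this is at least $1/k$, so a high coordinate leaves the count $D$ and $S'\ge S+2$.

Put $p_1=F(t_0-2\delta)$ and $p_2=F(\gamma(x_0+\varepsilon))-p_1$. The conditional probability of rejection rises by at least

$$p_1P(S=-1\mid\mathcal F)+p_1P(S=-2,\ \mathcal G\mid\mathcal F)-p_2P(S=0\mid\mathcal F).$$

If $-S_0$ is not central, then $P(S=0\mid\mathcal F)$ is negligible. If it is central, (14) and (15) bound the display below by

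$$\{p_1(1-\varepsilon)(1+a_0)-p_2\}\,P(S=0\mid\mathcal F).$$

By (10), the factor in braces tends to $a_0F(t_0)>a_0/3$ as $\varepsilon,\delta\to0$. Fix $\varepsilon$ and $\delta_0$ so that it exceeds $a=a_0/3$. Taking expectations proves (12). □

It remains to show that the gain in (12) outweighs the negligible terms.

LEMMA 5. *Fix $\delta\le\delta_0$ and $\kappa>0$. There is $\rho>0$ such that, for all large $k$ and $e^{-\rho k}\le\alpha\le1/4$,*

$$\min\{q_n(0),q_n(-1)\}\ge e^{-\kappa k}\qquad\text{for }n\in\{k-1,k\},\ n\ge m.$$

PROOF. Decreasing $\kappa$ if necessary, assume that the error in (11) is at most $Ce^{-2\kappa k}$.

For $\tau$ near $t_0$, Hoeffding's inequality shows that $S/k$ is close to $2F(\tau)-F(\gamma x_0)$, which vanishes at $\tau=t_0$. So there is $\delta'\in(0,\delta/2]$ such that, outside an event of negligible probability, $|\tau-t_0|\le2\delta'$ implies $|S|\le\kappa k/2$. Choose $\rho<\kappa/4$ smaller than the exponents of this event and of $P_0(|T-t_0|>\delta')$. Both probabilities are then $o(\alpha)$.

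The law of $\tau$ is the same under $P^{(n)}$ and $P_0$. Since $P_0(T<\tau)=\alpha\le1/4$, we get

$$P(\tau>t_0-\delta')\ge\alpha/2,\qquad P(\tau\le t_0+\delta')\ge1/2.$$

Beyond its median, $W_I$ has hazard rate

$$\frac{mF^{m-1}f}{1-F^m}\ge F^m\frac{f}{\bar F}\ge\frac{f(0)}2>\frac13.$$

As $c>1$, it follows that $P(\tau>t_0+2\delta')\le e^{-\delta'/3}P(\tau>t_0+\delta')$. Therefore

$$P(|\tau-t_0|\le2\delta')\ge(1-e^{-\delta'/3})\alpha/2.$$

Some $j$ with $|j|\le\kappa k/2$ thus has $q_n(j)\ge a'\alpha/k$, for a constant $a'>0$. Iterating (11) gives

$$\min\{q_n(0),q_n(-1)\}\ge2^{-\kappa k/2-1}a'\alpha/k-2Ce^{-2\kappa k}\ge e^{-\kappa k}.\qquad\square$$

PROOF OF THEOREM 2. Let $\beta\ne0$, so that $m<k$, and put $\omega=1-e^{-\|\beta\|^2/2}$. Take $\eta$ from Lemma 4. Fix $\delta\le\delta_0$ small enough for Lemma 3(ii).

*Outside $\mathcal R$.* The law of $X_i$ is a mixture of $\nu$, with weight $e^{-\beta_i^2/2}$, and a law dominating $\nu$. Thus $P_\beta=(1-\omega)P_0+\omega P'$, where $P'$ is a mixture of product laws covered by Lemma 3(i). The law of $\tau$ is the same under $P'$ and $P_0$, and

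$$P'(\mathcal E\setminus\mathcal R)\le P(\tau>t_0+\delta)+P'(T<t_0-\delta),$$

$$P_0(\mathcal E\setminus\mathcal R)\ge P(\tau>t_0+\delta)-P_0(T>t_0+\delta).$$

Consequently

$$P_\beta(\mathcal E\setminus\mathcal R)-P_0(\mathcal E\setminus\mathcal R)\le\omega e_k. \tag{16}$$

*On $\mathcal R$.* Here $\gamma\tau>2$. Split the coordinates outside $I$ at $s=2$, as in (8), with $b=\infty$ and $w_i=P_\beta(X_i<2)/F(2)$. This does not change $\tau$. By Lemma 1(i), it does not decrease the probability of $\mathcal E\cap\mathcal R$.

Let $B\supseteq I$ be the set of coordinates drawn from $\nu$, and let $P^B$ be the conditional law given $B$. We claim that, whenever $n=|B|<k$,

$$P^B(\mathcal E\cap\mathcal R)\le P_0(\mathcal E\cap\mathcal R)-a\,q_{k-1}(0)+e_k. \tag{17}$$

If $n<(1-\eta)k$, the left-hand side is negligible by Lemma 3(ii). Also $P_0(\mathcal E\cap\mathcal R)\ge a\,q_{k-1}(0)-e_k$ by (12), and (17) follows.

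If $n\ge(1-\eta)k$, then $X_{(h)}<1$ outside an event of negligible probability. The coordinates outside $B$ exceed 2. Sending them to infinity then changes no $Q_d$ and cannot increase $D$. So the left-hand side is at most $P^{(n)}(\mathcal E\cap\mathcal R)+e_k$. Summing (12) from $n$ to $k-1$ gives (17).

*Conclusion.* The event $|B|<k$ has probability $1-\prod_iw_i$, and on its complement $P^B=P_0$. As a function of $|\beta_i|\in(0,\infty)$, the ratio $-\beta_i^{-2}\log w_i$ is continuous, positive and at most $1/2$. It tends to $\{1-E_0(X_1^2\mid X_1<2)\}/2>0$ at zero, and to $1/2$ at infinity. It is therefore at least $a_1/2$ for an absolute constant $a_1\in(0,1)$. Hence

$$a_1\omega\le1-(1-\omega)^{a_1}\le1-\prod_iw_i\le\omega.$$

Combining this with (16) and (17), we obtain

$$P_\beta(\mathcal E)-\alpha\le\omega\{e_k-aa_1q_{k-1}(0)\}.$$

Apply Lemma 5 with $\kappa$ smaller than the exponent of this last $e_k$. The right-hand side is then negative for all $k\ge k_0$, where $k_0$ does not depend on $\alpha$, $I$ or $\beta$. □

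**4. Two failures of strong control.**

4.1. *The confidence interval.* The interval behaves differently from the test. An active effect with a large estimation error can have an estimate near zero, which shortens the interval just when it needs to be long.

THEOREM 3. *Fix $\alpha\in(0,1/4]$, and let $c=c_1(\alpha)$ and $\beta=(ct_0,0,\dots,0)$. For all sufficiently large $k$,*

$$P_\beta(|\hat\beta_1-\beta_1|>cT)>\alpha.$$

PROOF. By Lemma 3(iii), $c\to F^{-1}(1-\alpha)/t_0$. So we can fix $\delta\le\delta_0$ with $c\delta<0.6$ for all large $k$. Put $Z=\hat\beta_1-\beta_1$ and $\tau=|Z|/c$.

With this $\tau$, compute $S$ from the null sample $(|Z|,X_2,\dots,X_k)$, and $S'$ from the actual sample $(|\beta_1+Z|,X_2,\dots,X_k)$. Then $P(S\ge0)=\alpha$, and $\{S'\ge0\}$ is the event of noncoverage. Outside $\mathcal R$, these two events agree up to negligible probability, by Lemma 3(iii).

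Now work on $\mathcal R\cap\mathcal T$, where $\mathcal T$ is the event of Lemma 4 for the null sample. If $Z>0$, the first coordinate moves upward from a value above $X_{(h)}$. No $Q_d$ changes and $D$ cannot rise, so $S'\ge S$. If $Z<0$, the first coordinate moves from above 1 to $c|t_0-\tau|<0.6$. By (13), $d^*$ rises by two, while $D$ rises by at most one. So $S'\ge S+1$.

The sign of $Z$ is independent of the null sample. Therefore

$$P(S'\ge0)-\alpha\ge q_k(-1)/2-e_k,$$

which is positive for large $k$ by Lemma 5. □

REMARK 1. Lenth's original constant is $1.5$ times a quantile of the $t$ distribution with $k/3$ degrees of freedom. It converges to $1.5F^{-1}(1-\alpha)$. Since $t_0<2/3$, it is eventually smaller than $c_1(\alpha)$, so the original interval also undercovers.

4.2. *The tests at very small levels.* The lower limit on $\alpha$ in Theorem 2 cannot be removed, and it has the correct exponential order.

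THEOREM 4. *There are constants $\rho'>0$ and $k_1$ such that, for $k\ge k_1$, $\alpha\le e^{-\rho'k}$ and $1\le m\le k$,*

$$P^{(h)}\{X_1>c_m(\alpha)T\}\ge1.02^k\alpha.$$

*In particular, neither the individual nor the simultaneous test has strong control at these levels.*

PROOF. We first record a bound on gaps. The function $-\log\bar F$ is convex and vanishes at zero, so $\bar F(ay)\le\bar F(y)^a$ for $a\ge1$. Let $V_{(i)}$ be the order statistics of $n$ half-normal variables. Then $E_{(i)}=-\log\bar F(V_{(i)})$ are standard exponential order statistics, and

$$P(V_{(j)}\ge\gamma V_{(i)})\le P(E_{(j)}\ge\gamma E_{(i)}),\qquad E\,e^{-zE_{(i)}}=\prod_{v=n-i+1}^n\frac v{v+z}. \tag{18}$$

Given $E_{(i)}=y$, each of the $n-i$ larger variables independently exceeds $\gamma y$ with probability $e^{-(\gamma-1)y}$. For $i<j$, a union bound gives

$$P(V_{(j)}\ge\gamma V_{(i)})\le\binom{n-i}{j-i-1}\left\{\frac n{n+(\gamma-1)(n-j+1)}\right\}^i. \tag{19}$$

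Let $c=c_m(\alpha)$. We may assume $c\ge2$, because $P_0(X_1>2T)$ has a positive limit. Put $r=\lfloor h/2\rfloor+1$. Condition on $X_1=x$, and write $t=x/c$ and $p=F(t)$.

Suppose $T<t$, and let $j=\lfloor D/2\rfloor+1\ge r$. Then $X_{(j-1)}<t$ and $X_{(j)}<2t\le x$. If $2j\le k$, then also $X_{(2j)}\ge\gamma X_{(l)}$. Delete $X_1$ and the $j$ smallest coordinates. The remaining $n=k-1-j$ values satisfy $V_{(j)}\ge\gamma V_{(i)}$ with $i=l-j-1$, whenever these ranks exist.

Take a union bound over the deleted indices and use $F(2t)\le2p$. This gives

$$P_0(T<t\mid X_1=x)\le\sum_{j\ge r}2j\binom kj\theta_jp^j, \tag{20}$$

where $\theta_j$ may be taken to be 1 or, when the ranks exist, the bound (19).

With the latter choice, as $k\to\infty$ and $j/k\to1/4$,

$$\left\{\binom kj\theta_j\right\}^{4/k}\longrightarrow\frac{256}{27}\cdot\frac6{17}<3.4.$$

So there is $\xi>0$ such that $\binom kj\theta_j\le3.4^{k/4}$ for $r\le j\le r+\xi k$ and large $k$. The remaining terms of (20) sum to at most $2k\,2^kp^{r+\xi k}$. For a small constant $t_1>0$ and all $t\le t_1$, we conclude that

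$$P_0(T<t\mid X_1=x)\le3.5^{k/4}p^r.$$

Under $P^{(h)}$ we have $T=Q_h\le X_{(r)}$, and no gap is needed. Since $\binom{h-1}r=4^{k/4+o(k)}$, we can decrease $t_1$ so that, for $t\le t_1$,

$$P^{(h)}(T<t\mid X_1=x)\ge\binom{h-1}rp^r(1-p)^h\ge3.9^{k/4}p^r.$$

Integrate over $x\le ct_1$ and use $P_0(X_1>cT)\ge\alpha/k$. This yields

$$P^{(h)}(X_1>cT)\ge(3.9/3.5)^{k/4}\{\alpha/k-\bar F(ct_1)\}.$$

Finally, $\alpha\ge P_0(X_1>cT)\ge\bar F(ct_1/2)F(t_1/2)^k$. Hence, if $\rho'$ is large enough,

$$\bar F(ct_1)\le\bar F(ct_1/2)^2\le\alpha^2F(t_1/2)^{-2k}\le\alpha/(2k).$$

Since $(3.9/3.5)^{1/4}>1.027$, the theorem follows. □

4.3. *Examples.* Both failures occur at standard design sizes.

*Intervals with 8, 16 and 32 runs.* Let $h$ be even. Let $h$ effects be zero, and let the others, including $\beta_1$, tend to infinity. In the limit, $T$ is the median of $h$ half-normal variables and is independent of $\hat\beta_1-\beta_1$.

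Given that the upper middle value is $y$, the lower one has mean at most $hy/(h+2)$, because $f$ is decreasing. Since $\bar F$ is convex, Jensen's inequality bounds the limiting probability of noncoverage below by

$$\int_0^1\bar F\left(\frac{h+1}{h+2}\,c\,F^{-1}(u)\right)\frac{u^{h/2}(1-u)^{h/2-1}}{\mathrm B(h/2+1,h/2)}\,du. \tag{21}$$

Table 1 evaluates this integral by numerical quadrature. The first three multipliers are the null critical values of [15], rounded upward. The last is an upper bound for Lenth's original $t$ quantile.

TABLE 1. *Noncoverage of Lenth's interval*

| Runs | $h$ | Nominal $\alpha$ | Multiplier $c/1.5$ | Integral (21) exceeds |
|---|---|---|---|---|
| 8 | 4 | 0.05 | 2.30 | 0.072 |
| 16 | 8 | 0.05 | 2.16 | 0.066 |
| 32 | 16 | 0.05 | 2.07 | 0.059 |
| 32 | 16 | 0.01 | 3.17 | 0.0103 |

*The individual test with 64 runs.* We show that for $k=63$ its size exceeds $1.5\alpha$ for all sufficiently small $\alpha$. Here $h=32$ and $r=17$.

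For 17 half-normal variables, the probability that the largest is below $t$ is at most $(f(0)t)^{17}$, and is asymptotic to this as $t\to0$. The same holds for the probability that the largest exceeds $t$ while the average of the two largest does not. Indeed, reflecting the largest value about $t$ shows that the two regions have equal volume. Put $\Lambda_c=(f(0)/c)^{17}E_0X_1^{17}$. As $c\to\infty$,

$$P^{(32)}(X_1>cT)\sim2\binom{31}{17}\Lambda_c.$$

Under $P_0$, the terms $j\ge18$ in (20) contribute $O(c^{-18})$. The case $j=17$ means $D=33$ or $D=32$. Therefore

$$P_0(X_1>cT)\le\binom{62}{17}\Lambda_c\{P(V_{(17)}\ge\gamma V_{(15)})+P(V_{(16)}\ge\gamma V_{(15)})\}+O(c^{-18}).$$

Here $V$ consists of 45 half-normal variables and one variable with density proportional to $x^{17}f(x)$. By Lemma 2, deleting the last variable can only increase the two probabilities. By (18), their sum is then at most

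$$(30\Pi_{29}-29\Pi_{30})+\Pi_{30},\qquad\text{where }\Pi_u=\prod_{v=31}^{45}\frac v{v+2.75u}.$$

Concavity of $\log\{v/(v+82.5)\}$ gives $\Pi_{30}\le(38/120.5)^{15}<3.04\times10^{-8}$. Also $\Pi_{29}/\Pi_{30}\le(113.5/110.75)^{15}<1.45$. The sum is thus below $4.72\times10^{-7}$. Since $\binom{62}{17}/\binom{31}{17}<2.79\times10^6$,

$$\limsup_{c\to\infty}\frac{P_0(X_1>cT)}{P^{(32)}(X_1>cT)}<0.66,$$

which proves the claim.

**5. Discussion.** As a statement about all design sizes and levels, strong control by Lenth's method is false, both for tests and for intervals. The two failures differ in practical weight. The interval undercovers at ordinary levels, and for large $k$ a single active effect is enough. Our counterexamples for the tests need extremely small levels and almost half of the effects active. In large designs the tests are exactly valid at every ordinary level, although $T$ is not monotone.

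We have not computed $k_0$, $\rho$ or $\rho'$, and the $k_0$ that the proof gives is far beyond practical design sizes. Theorem 2 therefore does not certify the tabulated tests for small designs. For those, Corollary 1 supplies valid critical values. It also gives a finite sufficient check for the simultaneous test. Since $\bar\alpha_k(c)$ is exactly the null error rate, the null calibration has strong control whenever $\bar\alpha_m(c_k(\alpha))\le\alpha$ for all $m<k$. We have not evaluated these integrals numerically.

Two related procedures are not settled here. One is the simultaneous interval at a fixed level, although Theorem 4 shows that it fails at very small levels. The other is the step-down method of Ye, Hamada and Wu [16], which recomputes the pseudo standard error at every step and so differs from the test in Corollary 2.
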